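\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Self-intersection local time and its higher order derivatives for differential equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct the renormalized self-intersection local time, and its derivatives, for uniformly elliptic nonlinear differential equations in $\R^d$ driven by fractional Brownian motion with $\frac14<H<\frac34$. After subtraction of one explicit random counterterm, the derivative of order $k$ exists if and only if $H<\min\{\frac2{2|k|+d},\frac3{2(|k|+d)}\}$. Beyond this threshold we prove limit theorems for all but at most three values of $H$. The limit is a stochastic integral against an independent Brownian motion, a Brownian motion time-changed by a weighted self-intersection local time, or a line integral along the path.
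\end{abstract}

\section{Introduction}

Let $B$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$. Its components are independent centered Gaussian processes starting at $0$, with $\E|B^i_s-B^i_r|^2=|s-r|^{2H}$. We study the solution of
\begin{equation}\label{sde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\,dB^i_t,\qquad X_0=x_0\in\R^d .
\end{equation}
The vector fields $V_i$ are bounded with all their derivatives. We put $\sigma=(V_1,\dots,V_m)$ and $a=\sigma\sigma^\top$, and assume $a\ge c_0^2I$ for some $c_0>0$. The equation is understood in the sense of Young for $H>\frac12$, of Stratonovich for $H=\frac12$, and of rough paths for $\frac14<H<\frac12$ \cite{FV}. Write $X_{r,s}=X_s-X_r$ and $D_t=\{(r,s):0<r<s<t\}$. The self-intersection local time (SLT) of $X$ is the formal integral $\int_{D_t}\delta_0(X_{r,s}-y)\,drds$. Its derivatives in $y$ are abbreviated DSLT.

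The case $X=B$ has a long history. After the work of Varadhan \cite{Var}, Yor \cite{Yor} and Rosen \cite{R1}, Hu and Nualart \cite{HN} showed that for $d\ge2$ the centered SLT exists in $L^2$ exactly when $Hd<\frac32$. Limit theorems beyond this range are in \cite{HN,JN2}. The DSLT was introduced by Rosen \cite{R3} and studied for fBm by Jung and Markowsky \cite{JM1,JM2} and by Jaramillo and Nualart \cite{JN1}. Yu \cite{Yu} defined derivatives of arbitrary order, gave sufficient conditions for their existence, and proved a limit theorem at $H=\frac23$, $d=k=1$. Later progress includes Das and Markowsky \cite{DM} for $d=1$, Das, Markowsky, Wu and Yu \cite{DMWY}, and the sharp result of Gu, Jiang and Yu \cite{GJY} for first derivatives.

These works use explicit Gaussian formulas, and Yu \cite{Yu} suggested extending the theory to equations driven by fBm. For Markov processes, including planar diffusions, Rosen \cite{R2} identified the singular part of the SLT. For $H\ne\frac12$, the ordinary local time and the regularizing effect of \eqref{sde} are studied in \cite{LO,SSV,CD}. We know of no earlier result on its renormalized SLT or DSLT.

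Fix $T>0$. For a test function $\psi$ and a Borel set $D\subset D_T$, set
\[
\bar\psi(x,u)=\E\,\psi(\sigma(x)B_u),\qquad
\Gamma(\psi,D)=\int_D\big[\psi(X_{r,s})-\bar\psi(X_r,s-r)\big]\,drds .
\]
Let $f_\varepsilon$ be the density of $N(0,\varepsilon I_d)$, and $f_\varepsilon^{(k)}=\partial^kf_\varepsilon$ for a multi-index $k$. The approximate renormalized DSLT is
\[
\gamma^{(k)}_\varepsilon(D)=(-1)^{|k|}\,\Gamma(f^{(k)}_\varepsilon,D).
\]
The subtracted term vanishes if $|k|$ is odd, and is the expectation if $X=B$. In general it is random. For instance, if $k=0$, $Hd=1$ and $D=D_t$, it equals
\[
\tfrac d2(2\pi)^{-d/2}\log(1/\varepsilon)\int_0^t\det a(X_r)^{-1/2}\,dr+O(1).
\]
Throughout the paper $\frac14<H<\frac34$, and
\[
H_k=\min\Big\{\frac2{2|k|+d},\ \frac3{2(|k|+d)}\Big\}.
\]

\begin{theorem}\label{T1}
(i) If $H<H_k$, then for every Borel set $D\subset D_T$, $\gamma^{(k)}_\varepsilon(D)$ converges as $\varepsilon\to0$, almost surely and in $L^p$ for all $p<\infty$.

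(ii) If $H\ge H_k$, there is a triangle $D=\{t<r<s<t'\}\subset D_T$ for which $\gamma^{(k)}_\varepsilon(D)$ does not converge in $L^2$.
\end{theorem}

Note that the threshold does not depend on the vector fields. For $k=0$ it is that of \cite{HN}, and for $|k|=1$ it is that of \cite{JM2,GJY}. The bound $H>\frac14$ is the range of the canonical rough path above $B$, and $H_k\le\frac34$ unless $d=1$ and $k=0$.

The map $\psi\mapsto\Gamma(\psi,D)$ is a finite signed measure on $\R^d$. Let $\mu^+$ and $\mu^-$ be its even and odd parts, and put
\[
\beta_+=\min\Big\{\frac1H-\frac d2,\ \frac3{2H}-d\Big\},\qquad
\beta_-=\min\Big\{\beta_+,\ \frac2H-d-1\Big\}.
\]

\begin{theorem}\label{T2}
If $\beta_\pm>0$, then almost surely $\mu^\pm$ has a density which belongs to $C^\beta_{\rm loc}(\R^d)$ for every $\beta<\beta_\pm$.
\end{theorem}

Note that $\beta_-=\beta_+$ for $H\le\frac12$. We turn to the divergent range. Below, $W'$ is a standard Brownian motion independent of $B$, and $\Rightarrow$ denotes stable convergence of finite-dimensional distributions in $t$. When $Hd<1$, $L_t$ is the local time of $X$. Finally, $J_H=\int_\R e^{-|v|^{2H}/2}dv$.

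\begin{theorem}\label{T3}
Let $H>H_k$.

(i) Suppose that $Hd>1$, and that $|k|$ is even or $H<\frac12$. Then
\[
\varepsilon^{\frac{|k|+d}2-\frac3{4H}}\gamma^{(k)}_\varepsilon(D_t)\Rightarrow\int_0^t\Sigma_k(X_r)\,dW'_r ,
\]
where $\Sigma_k(x)^2=\lim_{t\to\infty}t^{-1}\mathrm{Var}\int_{D_t}f_1^{(k)}(\sigma(x)B_{r,s})\,drds\in(0,\infty)$.

(ii) Suppose that $Hd<1$, and that $|k|$ is even or $H<\frac23$. Then
\[
\varepsilon^{\frac{2|k|+d}4-\frac1{2H}}\gamma^{(k)}_\varepsilon(D_t)\Rightarrow W'\Big(\frac12\int_{\R^d}c_k(x)L_t(x)^2dx\Big),
\]
where $c_k(x)=(2\pi)^{-d}J_H^2\int_{\R^d}\xi^{2k}e^{-|\xi|^2}(\xi^\top a(x)\xi)^{-1/H}d\xi$.
\end{theorem}

\begin{theorem}\label{T4}
(i) If $|k|$ is odd and $H>\max\{\frac12,\frac2{d+2}\}$, then in $L^2$
\[
\varepsilon^{\frac{|k|+d+1}2-\frac1H}\gamma^{(k)}_\varepsilon(D_t)\to\int_0^t\Omega_k(X_r)\cdot dX_r,
\qquad\Omega_k(x)=-\int_0^\infty u\,\E\nabla f_1^{(k)}(\sigma(x)B_u)\,du .
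\]
(ii) If $d=k=1$ and $H=\frac23$, then in $L^2$
\[
\frac{\gamma^{(1)}_\varepsilon(D_t)}{\log(1/\varepsilon)}\to\frac3{4\sqrt{2\pi}}\int_0^ta(X_r)^{-3/2}\,dX_r .
\]
\end{theorem}

Note that for $X=B$ the last limit is a multiple of $B_t$ with variance $9t^{4/3}/(32\pi)$, so (ii) contains the limit theorem of \cite{Yu}. In (i), $\Omega_k$ can vanish for special $a$ when $|k|\ge3$, and the statement is then only an upper bound. Apart from Theorem \ref{T4}(ii), we do not identify the limit at $H=H_k$, at $H=1/d$, or, for odd $|k|$, at $H=\max\{\frac12,\frac2{d+2}\}$.

The proofs rest on one estimate, Proposition \ref{main}, which is localized in frequency and in the distance from the diagonal. Away from the diagonal we order the time variables and use local nondeterminism, as in \cite{JM2,Yu}. This does not suffice near the diagonal, where we must show that the renormalized integrand forgets the past at a rate better than the power $\frac12$. For $H<\frac12$ two terms of size $(s-r)^H$ stand in the way. One comes from the curvature of the vector fields and the other from the memory of the noise. Lemma \ref{memory} shows that they cancel, which is why one counterterm is enough.

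Our use of conditional expectations follows the ideas of \cite{MW,Le}. Freezing the coefficients is standard for weighted variations \cite{NNT,LT}. The method of moments for Theorem \ref{T3}(ii) is in the spirit of \cite{CLMR}.

Section 2 contains the basic estimates, and Section 3 proves the four theorems. Constants $C$ may depend on $T$, $H$, $c_0$, bounds on the $V_i$ and the exponents in use, but not on times, frequencies or the set $D$. For a random variable, $F=O(\eta)$ means $\|F\|_p\le C_p\eta$ for all $p<\infty$. We write $\br x=1+|x|$, and $M$ denotes an arbitrarily large exponent.

\section{Preliminaries}

We use the representation $B_t=\int_\R\mathsf K_t(v)\,dW_v$, where $W$ is a two-sided Brownian motion and $\mathsf K_t(v)=c_H[(t-v)_+^{H-1/2}-(-v)_+^{H-1/2}]$. Let $\F_v$ be generated by the increments of $W$ before time $v$, and write $\E_v=\E[\,\cdot\,|\F_v]$. Differentiating the kernel gives
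\begin{equation}\label{pred}
\tfrac d{dt}\E_vB_t=O\big((t-v)^{H-1}\big),\qquad t>v .
\end{equation}

Let $\Phi_{s,t}$ be the flow of \eqref{sde}, let $\mathbb B^{ij}_{s,t}=\int_s^tB^i_{s,v}\,dB^j_v$, and write $V_ig=Dg\,V_i$. For $0\le s\le t\le T$ and every $n$,
\begin{gather}
\sup_{s\le v\le v'\le t}\|\Phi_{v,v'}-\mathrm{id}\|_{C^n_b}=O\big((t-s)^H\big),\label{flow}\\
X_{s,t}=\sigma(X_s)B_{s,t}+(t-s)V_0(X_s)+\sum_{i,j}V_iV_j(X_s)\mathbb B^{ij}_{s,t}+O\big((t-s)^{3H}+(t-s)^{1+H}\big).\label{euler}
\end{gather}
These are standard. For suitable $q>1/H$, let $\mathbf w(s,t)$ be the homogeneous $q$-variation norm of the lift of $(v,B_v)$ on $[s,t]$. By scaling it is $O((t-s)^H)$. On an interval with $\mathbf w\le1$ one has $\|\Phi-\mathrm{id}\|_{C_b^n}\le C\mathbf w$ \cite[Chapters 10, 11]{FV}. By \cite{CLL}, $[0,T]$ can be cut into $\mathcal N$ such intervals with $e^{\mathcal N}=O(1)$. Composition costs a factor $C^{\mathcal N}$, which gives \eqref{flow}. Formula \eqref{euler} is the Euler expansion \cite[Chapter 10]{FV}, taken to a high order, with the further terms bounded by scaling.

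Let $g\in L^2(\R)$ be supported in $[v,\infty)$ with $v\ge0$, and suppose that $h_t=\int\mathsf K_tg$ has bounded variation on $[0,T]$. Let $\partial_i$ be the Malliavin derivative in the direction $ge_i$. It corresponds to shifting $B^i$ by $h$. For smooth functionals we have Gaussian integration by parts and Duhamel's formula \cite[Chapters 11, 15, 20]{FV}:
\begin{gather}
\E_v[\partial_iF]=\E_v[F\,W^i(g)],\label{ibp}\\
\partial_i\Phi_{s,t}(x)=\int_s^t(D\Phi_{r,t}V_i)(\Phi_{s,r}(x))\,dh_r .\label{duh}
\end{gather}
If $h$ has variation at most $1$, then \eqref{flow} and \eqref{duh} show that all iterated derivatives $\partial_{i_1}\cdots\partial_{i_n}X_t$ are $O(1)$. If moreover $h$ is constant on $[s,t]$, those of $X_{s,t}=(\Phi_{s,t}-\mathrm{id})(X_s)$ are $O((t-s)^H)$.

The first lemma is a form of local nondeterminism. Related bounds appear in \cite{LO,SSV,CD}. We give a short proof of the conditional version that we need.

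\begin{lemma}\label{lnd}
For $0\le t_0<\dots<t_n\le T$ and $\xi_1,\dots,\xi_n\in\R^d$,
\[
\E_{t_0}\exp\Big(\ii\sum_{l=1}^n\xi_l\cdot X_{t_{l-1},t_l}\Big)=O\Big(\prod_{l=1}^n\br{(t_l-t_{l-1})^H\xi_l}^{-M}\Big).
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the phase and $\lambda_l=\br{(t_l-t_{l-1})^H\xi_l}$. Choose $j$ maximizing $\lambda_j^{2^j}$ and put $\lambda=\lambda_j$. Then $\lambda_l\le\lambda^{1/2}$ for $l>j$, and $\prod_l\lambda_l\le\lambda^C$. So it suffices to prove the bound $O(\lambda^{-M})$ when $\lambda\ge2$. In that case $|\xi_j|\ge\lambda/C$.

Put $\tau=(t_j-t_{j-1})\lambda^{-1/(2H)}$. Let $h$ increase from $0$ to $1$ on $[t_j-\tau,t_j]$, along a fixed smooth profile rescaled to this interval. It corresponds to $g=c\int(\cdot-v)_+^{1/2-H}h''(v)\,dv$. This function is supported in $[t_j-\tau,\infty)$ and decays like $v^{-H-1/2}$, and $\|g\|_2=C\tau^{-H}$ by scaling.

Let $\vartheta=|\xi_j|^{-1}(\partial_i\Theta)_{i\le m}$. The increments with $l<j$ are not moved, and those with $l>j$ contribute $O(\lambda^{1/2})$ to $\partial_i\Theta$. Hence
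\[
\vartheta=\sigma(X_{t_j})^\top\xi_j/|\xi_j|+O(\tau^H)+O(\lambda^{1/2}/|\xi_j|)=\sigma(X_{t_j})^\top\xi_j/|\xi_j|+O(\lambda^{-1/2}),
\]
and all derivatives of $\vartheta$ are $O(1)$. Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ outside the ball of radius $c_0/2$. By Markov's inequality, $1-\chi(\vartheta)=O(\lambda^{-M})$. By \eqref{ibp},
\[
\E_{t_0}[\chi(\vartheta)e^{\ii\Theta}]=\E_{t_0}[e^{\ii\Theta}\mathcal L^M\chi(\vartheta)],\qquad
\mathcal LG=\frac1{\ii|\xi_j|}\sum_i\big(W^i(g)-\partial_i\big)\Big(\frac{\vartheta_iG}{|\vartheta|^2}\Big).
\]
Since $W^i(g)=O(\tau^{-H})$ and $\partial_iW^i(g)=C\tau^{-2H}$, we get $\mathcal L^M\chi(\vartheta)=O((|\xi_j|\tau^H)^{-M})$. Finally, $|\xi_j|\tau^H\ge\lambda^{1/2}/2$.
\end{proof}

From now on $\psi$ and $\phi$ are related by $\psi(x)=\int\phi(\xi)e^{\ii\xi\cdot x}d\xi$, and $A_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$.

\begin{lemma}\label{block}
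Let $I,J\subset[0,T]$ be intervals of length at most $2\ell$, with $J$ to the right of $I$ at distance at least $\ell/2$. Let $Z=\int_D\psi(X_{r,s})\,drds$ with $D\subset I\times J$ and $\phi\in L^1\cap L^2$. Then
\begin{equation}\label{b1}
\|Z\|_2^2\le C\ell^{4-Hd}\int|\phi(\xi)|^2\br{\ell^H\xi}^{-2/H}d\xi .
\end{equation}
If $|\phi|\le1_{A_\lambda}$, then for $p=2$, and for all $p<\infty$ when $Hd<2$,
\begin{equation}\label{b2}
\|Z\|_p\le C\lambda^d\ell^2\br{\lambda\ell^H}^{-d/2-1/H}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\E|Z|^n$ for even $n$, with frequencies $\ell^{-H}\zeta_i$, and fix the order of the $r_i$ and of the $s_i$. The gaps between the $r_i$ carry the partial sums $y_1,\dots,y_{n-1}$ of the $\zeta_i$ in some order. The gaps between the $s_i$ carry the partial sums $y'_1,\dots,y'_{n-1}$ in another order. The middle gap carries the total $y_n$. Apply Lemma \ref{lnd} and integrate in time to get the bound
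\[
C\ell^{n(2-Hd)}\int\prod_{i=1}^n|\phi(\pm\ell^{-H}\zeta_i)|\;\br{y_n}^{-M}\prod_{j<n}\br{y_j}^{-1/H}\br{y_j'}^{-1/H}\,d\zeta .
\]
For $n=2$, $\br{\zeta_1}$ and $\br{\zeta_2}$ are comparable up to a factor $\br{y_2}$, and Young's convolution inequality gives \eqref{b1}.

Let $\rho=\lambda\ell^H$. The bound \eqref{b2} is trivial for $\rho\le1$, and for $\rho>1$, $p=2$ it follows from \eqref{b1}. In the remaining case, Cauchy--Schwarz bounds the integral by
\[
\int\br{y_n}^{-M}\prod_{j<n}\br{y_j}^{-2/H}\prod_{j\le n}1_{\{|y_j-y_{j-1}|\ge\rho/2\}}\,dy,\qquad y_0=0 .
\]
Each of the $n/2$ pairs $(y_{2i-2},y_{2i-1})$ contains a vector of norm at least $\rho/4$. Since $2/H>d$, the integral is at most $C\rho^{(d-2/H)n/2}$.
\end{proof}

The next inequality is of the type used in \cite{MW,Le}.

\begin{lemma}\label{mart}
Let $p\ge2$, $n\ge1$, and let $(\mathcal G_j)_{j\ge0}$ be a filtration. Suppose that $Z_j$ is $\mathcal G_{j+n_0}$-measurable, $\|Z_j\|_p\le b_0$, and $\|\E[Z_j|\mathcal G_{j-i}]\|_p\le b_i$ for $1\le i\le j\le n$, where $(b_i)$ is nonincreasing. Then
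\[
\Big\|\sum_{j=0}^nZ_j\Big\|_p\le C_{p,n_0}\sqrt n\,\Big(b_0+\sum_{i\le n,\ i\ \mathrm{dyadic}}\sqrt i\,b_i\Big).
\]
\end{lemma}

\begin{proof}
Put $P_j=\E[\,\cdot\,|\mathcal G_{j\vee0}]$ and write
\[
Z_j=(1-P_{j-1})Z_j+\sum_{i\le n,\ i\ \mathrm{dyadic}}(P_{j-i}-P_{j-2i})Z_j+P_0Z_j .
\]
The first terms are martingale differences along residue classes modulo $n_0+1$. The terms with a given $i$ are martingale differences along residue classes modulo $i$, with norm at most $2b_i$. By Burkholder's inequality they contribute $Ci\sqrt{n/i}\,b_i$. The last terms contribute at most $\sum_{j\le n}b_j\le b_0+\sum_{i\le n,\ i\ \mathrm{dyadic}}i\,b_i$.
\end{proof}

In the next two lemmas, $0<\tau\le r<r+u\le T$ and
\[
\mathbf N=(N,\mathbb N)=(u^{-H}B_{r,r+u},\,u^{-2H}\mathbb B_{r,r+u}).
\]

\begin{lemma}\label{freeze}
Let $u\le\tau$. Suppose that $F(x,\mathbf n)$ and its derivatives up to order three are bounded by $K\br{\mathbf n}^{n_0}$, and that $\E F(x,\mathbf N)=0$ for all $x$. Then
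\[
\E_{r-\tau}F(X_r,\mathbf N)=O\big(K(u/\tau)^\theta\big)\qquad\text{for every }\theta<\min\{H,1-H\}.
\]
If $F=F(x,z)$ depends only on the first level and also $\E\nabla_zF(x,N)=0$, this holds for every $\theta<\min\{H,2-2H\}$.
\end{lemma}

\begin{proof}
Let $q=1$ in the first case and $q=2$ in the second. We claim that for $\tau'\ge u$,
\begin{equation}\label{mix}
\sup_x\big(|\E_{r-\tau'}F(x,\mathbf N)|+|\E_{r-\tau'}\nabla_xF(x,\mathbf N)|\big)=O\big(K(u/\tau')^{q(1-H)}\big).
\end{equation}
Resample the increments of $W$ before $r-\tau'$. By \eqref{pred}, this changes $B$ on $[r,r+u]$ by a smooth path of variation $O(u\tau'^{H-1})$. So it changes $\mathbf N$ by $O((u/\tau')^{1-H})$, and the new variable is independent of $\F_{r-\tau'}$. This proves \eqref{mix} for $q=1$.

For $q=2$, write $N=\bar N+\tilde N$ with $\bar N=\E_{r-\tau'}N=O((u/\tau')^{1-H})$, and put $\varphi(y)=\E F(x,y+\tilde N)$. The conditional expectation equals $\varphi(\bar N)-\E\varphi(\bar N)$, and $|\nabla\varphi(0)|\le CK(u/\tau')^{1-H}$. Taylor's formula gives the claim. The same argument applies to $\nabla_xF$.

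Now let $\tau_i=2^{-i}\tau$, and stop at $\tau_n\in[u,2u)$. Replace $X_r$ successively by $X_{r-\tau_n},\dots,X_{r-\tau_0}$. The first step costs $O(Ku^H)$. Conditioning on $\F_{r-\tau_i}$ and using \eqref{mix}, the step from $\tau_i$ to $\tau_{i-1}$ costs $O(K\tau_i^H(u/\tau_i)^\theta)$. These costs add up to $O(Ku^\theta)$, and $u\le Tu/\tau$. The remaining term is bounded by \eqref{mix}.
\end{proof}

For $\xi\in\R^d$ put $\zeta=u^H\xi$ and $e(x)=\exp(-\frac12\zeta^\top a(x)\zeta)$. Define
\[
Y^+=\cos(\xi\cdot X_{r,r+u})-e(X_r),\quad Y^-=\sin(\xi\cdot X_{r,r+u}),\quad\tilde Y=Y^--e(X_r)\,\xi\cdot X_{r,r+u}.
\]

\begin{lemma}\label{memory}
The estimate
\[
\E_{r-\tau}Y=O\big(\br\zeta^{-M}\min\{1,u/\tau\}^\theta\big)
\]
holds with some $\theta=\theta(H)>\frac12$ for $Y=Y^+$, for $Y=Y^-$ when $H<\frac12$, and for $Y=\tilde Y$ when $H>\frac12$. For $Y=Y^-$ and $H\ge\frac12$ it holds with every $\theta<1-H$.
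\end{lemma}

\begin{proof}
By Lemma \ref{lnd} and ellipticity, $\E_rY=O(\br\zeta^{-M})$. We may decrease $\theta$ slightly and take a geometric mean of two bounds. So it suffices to prove the bound $O(\br\zeta^C(u/\tau)^\theta)$ for $u\le\tau$, and we omit powers of $\br\zeta$ below. Put $\omega(x)=\sigma(x)^\top\zeta$.

\textbf{Case $H>\frac12$.} In each case $Y=\Psi(X_r,\xi\cdot X_{r,r+u})$ for an explicit function $\Psi(x,y)$. By \eqref{euler}, with $\omega=\omega(X_r)$,
\[
Y=\Psi(X_r,\omega\cdot N)+u^{1-H}\,\zeta\cdot V_0(X_r)\,\partial_y\Psi(X_r,\omega\cdot N)+O(u^H+u^{2-2H}).
\]
For fixed $x$, the variable $\Psi(x,\omega(x)\cdot N)$ is centered. For $Y^+$ and $\tilde Y$, so is $\partial_y\Psi(x,\omega(x)\cdot N)$. Lemma \ref{freeze} gives every $\theta<1-H$ for $Y^-$, and every $\theta<\min\{H,2-2H\}$ for the other two. The last minimum exceeds $\frac12$.

\textbf{Case $H\le\frac12$.} Let $Y=Y^++\ii Y^-$. By \eqref{euler},
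\begin{equation}\label{exp}
Y=G(X_r,N)+u^HG_1(X_r,\mathbf N)+\ii u^{1-H}\zeta\cdot V_0(X_r)e^{\ii\omega(X_r)\cdot N}+O(u^{2H}),
\end{equation}
where
\[
G(x,z)=e^{\ii\omega\cdot z}-e^{-|\omega|^2/2},\qquad G_1(x,\mathbf N)=\ii e^{\ii\omega\cdot N}\sum_{i,j}(V_i\omega_j)\,\mathbb N^{ij}.
\]
The law of $B$ is invariant under reflections of $\R^m$ that fix $\omega$. Hence the antisymmetric part of $\E[e^{\ii\omega\cdot N}\mathbb N]$ vanishes. The symmetric part of $\mathbb N$ is $\frac12N\otimes N$. Therefore
\begin{equation}\label{mean}
\E G_1(x,\mathbf N)=\frac\ii2\sum_{i,j}(V_i\omega_j)(\delta_{ij}-\omega_i\omega_j)e^{-|\omega|^2/2}=\frac12\sum_iV_i\big(\ii\omega_ie^{-|\omega|^2/2}\big).
\end{equation}
If $H=\frac12$, then $\mathbf N$ is independent of $\F_r$. So $\E_rY$ is a purely imaginary term of size $O(u^{1/2})$ plus $O(u)$, which proves the lemma in this case.

Now let $H<\frac12$, and fix $\theta$ with $\frac12<\theta<\min\{2H,1-H\}$. The last two terms of \eqref{exp} are $O(u^\theta)$. Put
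\[
U_i(x,z)=\ii\omega_i\int_0^1e^{\ii t\omega\cdot z-(1-t^2)|\omega|^2/2}\,dt .
\]
Then $G=\sum_i(z_i-\partial_{z_i})U_i$ and $\E U_i(x,N)=\ii\omega_ie^{-|\omega|^2/2}$. Write $N=\bar N+W(g)$, where $\bar N=\E_{r-\tau}N=O((u/\tau)^{1-H})$ and $g$ is supported in $[r-\tau,\infty)$. In the direction $g$ we have $\partial_iN^j=\delta_{ij}(1-\E|\bar N^1|^2)$. So \eqref{ibp} gives
\begin{equation}\label{stein}
\E_{r-\tau}G(X_r,N)=\sum_i\E_{r-\tau}\big[\nabla_xU_i(X_r,N)\cdot\partial_iX_r\big]+O\big((u/\tau)^{1-H}\big).
\end{equation}

The shift $h$ vanishes on $[0,r-\tau]$. On $[r-\tau,r]$ it equals $h_1-h_2$, with $h_1(t)=\E[B^1_{r-\tau,t}N^1]$ and $h_2(t)=\E[B^1_{r-\tau,t}\bar N^1]$. By \eqref{pred} and Cauchy--Schwarz, $h_2$ has variation at most $C\tau^H(u/\tau)^{1-H}$. The covariance of fBm gives
\begin{gather*}
h_1(r)=\frac{(\tau+u)^{2H}-\tau^{2H}-u^{2H}}{2u^H}=-\frac12u^H+O\big((u/\tau)^{1-H}\big),\\
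|h_1'(r-y)|\le Cu^{-H}y^{2H-1}\min\{1,u/y\}.
\end{gather*}
Using $\min\{1,u/y\}\le(u/y)^{\theta+H}$, we get $\int_0^\tau y^H|h_1'(r-y)|\,dy\le Cu^\theta$. Also $D\Phi_{t,r}(X_t)V_i(X_t)=V_i(X_r)+O((r-t)^H)$. Thus \eqref{duh} yields
\[
\partial_iX_r=-\tfrac12u^HV_i(X_r)+O\big((u/\tau)^\theta\big).
\]
Together with \eqref{exp} and \eqref{stein}, this gives
\[
\E_{r-\tau}Y=u^H\,\E_{r-\tau}F(X_r,\mathbf N)+O\big((u/\tau)^\theta\big),\qquad F=G_1-\frac12\sum_iV_iU_i .
\]
By \eqref{mean}, $\E F(x,\mathbf N)=0$ for every $x$. Lemma \ref{freeze}, with exponent $\theta-H<H$, finishes the proof.
\end{proof}

For odd $\psi$ we also set
\[
\tilde\Gamma(\psi,D)=\int_D\big[\psi(X_{r,s})-\overline{\nabla\psi}(X_r,s-r)\cdot X_{r,s}\big]\,drds .
\]

\begin{proposition}\label{main}
Let $\phi$ be even or odd with $|\phi|\le1_{A_\lambda}$, let $\ell\le T$, and let $D\subset D_T\cap\{\ell\le s-r<2\ell\}$. For $p=2$, and for all $p<\infty$ when $Hd<2$,
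\begin{equation}\label{key}
\|\Gamma(\psi,D)\|_p\le C\lambda^d\ell^{1+\nu}\br{\lambda\ell^H}^{-d/2-1/H}.
\end{equation}
Here $\nu=\frac12$ if $\phi$ is even or $H<\frac12$. Otherwise $\nu$ is any number in $(0,1-H)$. For odd $\phi$ and $H>\frac12$, $\tilde\Gamma$ satisfies \eqref{key} with $\nu=\frac12$.
\end{proposition}

\begin{proof}
The integrands are $\int\phi Y^+d\xi$, $\ii\int\phi Y^-d\xi$ and $\ii\int\phi\tilde Yd\xi$, respectively, with $u=s-r$. Let $Z_j$ be the part of the integral with $j\ell/2\le r<(j+1)\ell/2$, and let $\mathcal G_j=\F_{j\ell/2}$. Then $Z_j$ is $\mathcal G_{j+5}$-measurable.

Let $b$ be the right-hand side of \eqref{b2}. Lemma \ref{block} gives $\|Z_j\|_p\le Cb$, because the subtracted terms decay like a Gaussian in $\lambda\ell^H$. Lemma \ref{memory} gives $\|\E[Z_j|\mathcal G_{j-i}]\|_p\le Cb\,i^{-\theta}$. Lemma \ref{mart} with $n\le C/\ell$ bounds the sum by $Cb\,\ell^{-1/2}$ if $\theta>\frac12$, and by $Cb\,\ell^{\theta-1}$ if $\theta<\frac12$.
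\end{proof}

\section{Proof of the main results}

All sums over $\lambda$ and $\ell$ below are dyadic, with $\ell\le T$.

\subsection{Proof of Theorems \ref{T1}(i) and \ref{T2}}

Sum \eqref{key} over $\ell$. For any Borel set $D\subset D_T$ and $|\phi|\le1_{A_\lambda}$ we get
\begin{equation}\label{sum}
\|\Gamma(\psi,D)\|_p\le C\min\{\lambda^d,\lambda^{-\beta}\}\qquad\text{if}\quad-d\le\beta<\min\Big\{\frac1H-\frac d2,\frac{1+\nu}H-d\Big\}.
\end{equation}
This allows every $\beta<\beta_+$ for even $\phi$ and every $\beta<\beta_-$ for odd $\phi$. For $\tilde\Gamma$ and $H>\frac12$ it allows every $\beta<\beta_+$.

Suppose $\beta_\pm>0$. Then $Hd<2$, so \eqref{sum} holds for all $p$. Let $\mu^\pm_\lambda$, $\lambda\ge1$, be the Littlewood--Paley blocks of $\mu^\pm$. For a multi-index $l$, $\partial^l\mu_\lambda^\pm(y)$ has the form $\Gamma(\psi,D)$, where $\phi$ has the corresponding parity and $|\phi|\le C\lambda^{|l|}1_{A_\lambda}$. Hence $\|\partial^l\mu^\pm_\lambda(y)\|_p\le C\lambda^{|l|-\beta}$ uniformly in $y$. Sobolev's inequality on balls of radius $1/\lambda$ gives
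\[
\Big\|\sup_{|y|\le R}|\partial^l\mu_\lambda^\pm(y)|\Big\|_p\le C_R\,\lambda^{|l|-\beta+d/p}.
\]
Take $p$ large and sum over $\lambda$. The low frequency part is smooth, so this proves Theorem \ref{T2}.

The condition $H<H_k$ means $|k|<\beta_+$. If $|k|$ is odd, it forces either $H\le\frac12$, or $d=1$ and $H<\frac23$. In both cases $\beta_-=\beta_+$. Now $\gamma^{(k)}_\varepsilon(D)=\partial^k(f_\varepsilon*\mu^\pm)(0)$, with the sign given by the parity of $|k|$. The measure $\mu^\pm$ is finite and has a $C^{|k|}$ density, so this converges almost surely. By \eqref{sum} it is bounded in every $L^p$, so it also converges in every $L^p$. \qed

\subsection{Proof of Theorem \ref{T3}}

Let $\psi\ne0$ be a real Schwartz function, even or odd, with $|\phi(\xi)|\le C|\xi|^\kappa$ for some $\kappa\ge0$. Put $\psi_\delta=\delta^{-d}\psi(\cdot/\delta)$ and $h=\delta^{1/H}$. On $A_\lambda$, $\phi(\delta\,\cdot)$ is bounded by $Cw(\delta\lambda)$, where $w(y)=y^\kappa\br y^{-M}$.

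Theorem \ref{T3} follows from the next two propositions with $\psi=f_1^{(k)}$, $\kappa=|k|$ and $\delta=\sqrt\varepsilon$. Indeed $f_\varepsilon^{(k)}=\delta^{-|k|}\psi_\delta$. Moreover $H>H_k$ implies $H(d+|k|)>\frac32$ when $Hd>1$, and $H(d+2|k|)>2$ when $Hd<1$.

\begin{proposition}\label{diag}
Suppose that $Hd>1$, $H(d+\kappa)>\frac32$, and that $\psi$ is even or $H<\frac12$. Then, as $\delta\to0$,
\[
\delta^{d-\frac3{2H}}\Gamma(\psi_\delta,D_t)\Rightarrow\int_0^t\Sigma(\sigma(X_r))\,dW'_r .
\]
The function $\Sigma(S)^2=\lim_{t\to\infty}t^{-1}\mathrm{Var}\int_{D_t}\psi(SB_{r,s})\,drds$ is continuous and positive on the closure $\mathcal S$ of $\sigma(\R^d)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: truncation.} By \eqref{key}, the region $s-r\ge Kh$ contributes in $L^2$ at most
\begin{equation}\label{tail}
C\sum_{\lambda,\ell}w(\delta\lambda)(\delta\lambda)^{d-\frac3{2H}}\rho^{\frac3{2H}}\br\rho^{-\frac d2-\frac1H}1_{\{\rho\ge(K/2)^H\delta\lambda\}},\qquad\rho=\lambda\ell^H .
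\end{equation}
Without the indicator, the sum over $\rho$ converges because $Hd>1$, and the sum over $\delta\lambda$ converges because $H(d+\kappa)>\frac32$. So \eqref{tail} tends to $0$ as $K\to\infty$, uniformly in $\delta$. For fixed $K$, the rest equals
\[
h^{-1/2}\int_0^tZ_r\,dr+O(h^{1/2}),\qquad Z_r=\int_0^K\big[\psi(\delta^{-1}X_{r,r+hv})-\bar\psi(X_r,v)\big]dv .
\]

\textbf{Step 2: freezing.} For $S\in\mathcal S$, let $Z^S_r$ be the same quantity for the equation $dX=S\,dB$. By Lemma \ref{memory}, $\E_{r-\tau}Z_r$ and $\E_{r-\tau}Z_r^S$ are $O((h/\tau)^\theta)$ with $\theta>\frac12$, uniformly in $S$.

Fix $\Delta\in(0,1)$ and a Borel map $\pi:\mathcal S\to\mathcal S$ with finite range and $|\pi(S)-S|\le\Delta$. For $j\Delta\le r<(j+1)\Delta$, put $S_r=\pi(\sigma(X_{(j-1)_+\Delta}))$. Then
\[
Z_r-Z_r^{S_r}=O(\Delta^H+h^H+h^{1-H}),\qquad
\E_{r-\tau}[Z_r-Z_r^{S_r}]=O\big((h/\tau)^\theta+(h/\Delta)^\theta\big).
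\]
Lemma \ref{mart}, applied to blocks of length $h$, gives
\[
\limsup_{h\to0}\Big\|h^{-1/2}\int_0^t(Z_r-Z_r^{S_r})\,dr\Big\|_2\le C_K\sum_{i\ \mathrm{dyadic}}\sqrt i\,\min\{\Delta^H,i^{-\theta}\}.
\]
The right-hand side tends to $0$ with $\Delta$.

\textbf{Step 3: constant coefficients.} After rescaling time by $h$, the variables $z_j^S=h^{-1}\int_{jh}^{(j+1)h}Z_r^S\,dr$ form a stationary ergodic sequence whose law does not depend on $h$. It is adapted to a fixed shift of the filtration, and its conditional expectations at lag $j$ are $O(j^{-\theta})$.

We use the theorem of Maxwell and Woodroofe \cite{MW}. It says that if the partial sums $\mathsf S_n$ of such a sequence satisfy $\sum_nn^{-3/2}\|\E[\mathsf S_n|\mathcal G_0]\|_2<\infty$, then they differ by $o(\sqrt n)$ in $L^2$ from a martingale with stationary ergodic increments. The condition holds since $\theta>\frac12$. The martingale central limit theorem then shows that, for finitely many $S$, the processes $h^{-1/2}\int_0^tZ_r^S\,dr$ converge jointly with $W$ to a multidimensional Brownian motion, in finite-dimensional distributions.

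The limiting covariance with $W$ is
\[
\int_0^KS^\top\E\nabla\psi(SB_v)\Big(\int_\R\mathsf K_v(y)\,dy\Big)dv
\]
when $H<\frac12$, and $\int_\R\mathsf K_v=0$ in that case. For even $\psi$ the covariance is zero by parity. So the limit is independent of $W$, and the convergence is stable.

Let $\Sigma_K(S)^2$ be the limiting variance per unit time. It is continuous in $S$ by the estimate of Step 2. The variables $S_r$ take finitely many values, so $h^{-1/2}\int_0^tZ_r^{S_r}dr\Rightarrow\int_0^t\Sigma_K(S_r)\,dW'_r$. By \eqref{tail} for $dX=S\,dB$, and by scaling, $\Sigma_K\to\Sigma$ uniformly on $\mathcal S$. Let $\Delta\to0$ and then $K\to\infty$ to obtain the stated convergence.

\textbf{Step 4: positivity.} For $q\ge3$, let $g_q(v)$ be the tensor $\E[\nabla^q(\psi\circ S)(B_v)]$. It is continuous and bounded by $C\br v^{-Hd}$, hence integrable. Put
\[
G_q(y)=\int_0^\infty g_q(v)\prod_{j=1}^q(e^{\ii vy_j}-1)\,dv,\qquad y\in\R^q .
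\]
Write the $q$-th chaos of $Z^S$ in the spectral representation of fBm. Fatou's lemma, as $t\to\infty$ and then $K\to\infty$, gives
\[
\Sigma(S)^2\ge c\int_{y_1+\dots+y_q=0}|G_q(y)|^2\prod_j|y_j|^{-2H-1}\,dy .
\]
If $\Sigma(S)=0$, then $G_q$ vanishes on this hyperplane. Fix $y_1$, take $y_2=\dots=y_{q-1}=R$, and let $R\to\infty$. The Riemann--Lebesgue lemma gives $\int g_q(v)\sin(vy_1)\,dv=0$ for odd $q$, and $\int g_q(v)(1-\cos(vy_1))\,dv=0$ for even $q$. Since $y_1$ is arbitrary, $g_q\equiv0$ for all $q\ge3$. So $\psi\circ S$ is a polynomial. As $S$ is onto, $\psi=0$, a contradiction.
\end{proof}

For the second proposition, put $F_\delta(D)=\delta^{d/2-1/H}\Gamma(\psi_\delta,D)$ and
\[
c(x,x')=(2\pi)^dJ_H^2\int|\phi(\zeta)|^2\big(\zeta^\top a(x)\zeta\big)^{-\frac1{2H}}\big(\zeta^\top a(x')\zeta\big)^{-\frac1{2H}}d\zeta .
\]
A rectangle will mean a product $I\times J\subset D_T$ of intervals at positive distance. If $Hd<1$, Lemma \ref{lnd} and Plancherel's theorem show that $X$ has a local time $L(I,\cdot)$ on every interval $I$, with
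\begin{equation}\label{loc}
\E\int L(I,x)^2dx\le C|I|^{2-Hd}.
\end{equation}

\begin{proposition}\label{off}
Suppose that $H(d+2\kappa)>2$.

(a) There is a rectangle $D$ with $\liminf_{\delta\to0}\|F_\delta(D)\|_2>0$.

(b) If $Hd<1$, and $\psi$ is even or $H<\frac23$, then $F_\delta(D_t)\Rightarrow W'\big(\frac12\int c(x,x)L_t(x)^2dx\big)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: reduction.} By \eqref{key}, the scales $(\lambda,\ell)$ contribute to $\|F_\delta(D)\|_2$ at most
\begin{equation}\label{red}
Cw(\delta\lambda)(\delta\lambda)^{d/2-1/H}\,\ell^{\,\nu-Hd/2}.
\end{equation}
This is summable in $\lambda$. So on rectangles we may multiply $\phi$ by a smooth radial cutoff, at the price of an error that is small uniformly in $\delta$. The function $c$ changes by a uniformly small amount. We therefore assume that $\phi$ is supported in $\{c_1\le|\xi|\le c_2\}$ with $c_1>0$. On rectangles the counterterm is then exponentially small, and we drop it.

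Let $\chi$ be a finite linear combination of indicators of rectangles, and put
\[
F_\delta=\delta^{d/2-1/H}\int\chi(r,s)\psi_\delta(X_{r,s})\,drds,\qquad
Q_\eta=\int\chi(r,s)^2f_\eta(X_{r,s})\,c(X_r,X_s)\,drds .
\]
Let $G=\exp(\ii\sum_l\theta_l\cdot X_{t_l})$, with finitely many fixed $\theta_l$ and $t_l$. We claim that for $Hd<1$,
\begin{equation}\label{mom}
\lim_{\delta\to0}\E[GF_\delta^n]=\begin{cases}(n-1)!!\,\lim_{\eta\to0}\E[GQ_\eta^{n/2}],&n\text{ even},\\0,&n\text{ odd}.\end{cases}
\end{equation}

\textbf{Step 2: power counting.} Expand $F_\delta^n$ with times $(r_i,s_i)$ and frequencies $\xi_i$, and fix the order of the $2n$ times. Let $g_j$ be the length of the $j$-th gap. Let $w_j$ be the sum of those $\xi_i$ for which $[r_i,s_i]$ contains this gap. The expectation is at most
\begin{equation}\label{dom}
C\prod_{j=1}^{2n-1}\br{g_j^Hw_j}^{-M}.
\end{equation}
This follows from Lemma \ref{lnd}: the factor $G$ changes each frequency by a bounded amount and cuts each gap into boundedly many pieces, of which we keep the longest.

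Call a gap fast if $|w_j|\ge c_1/(2\delta)$, and slow otherwise. Fix the set of fast gaps. They join the times into $\mathsf c$ clusters. Since $|\xi_i|\ge c_1/\delta$, every cluster contains at least two times, so $\mathsf c\le n$. If some $r_i$ and $s_i$ lie in one cluster, then a fast gap has length bounded below, and the contribution is $O(\delta^M)$.

Otherwise, consider the multigraph on the clusters with one edge from $r_i$ to $s_i$ for each $i$. It has no loops, so it has $\mathsf b\le\mathsf c/2$ components. The differences of consecutive slow frequencies are the net flows of $(\xi_i)$ at the clusters. Hence the slow frequencies, as linear forms in $(\xi_i)$, have the rank $\mathsf c-\mathsf b$ of the incidence matrix.

Integrating \eqref{dom} in time gives $Ch^{2n-\mathsf c}\prod_{\rm slow}\br{w_j}^{-1/H}$. As frequency coordinates, take $\mathsf c-\mathsf b$ independent slow frequencies and $n-\mathsf c+\mathsf b$ of the $\xi_i$. The former give convergent integrals since $Hd<1$, and each of the latter gives $C\delta^{-d}$. With the normalization, the contribution is at most
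\[
C\delta^{(n-\mathsf c)(1/H-d/2)+d(\mathsf c/2-\mathsf b)}.
\]
It tends to $0$ unless $\mathsf c=n$ and $\mathsf b=n/2$. In that case the indices are matched in pairs $\{i,i'\}$, and the clusters are $\{r_i,r_{i'}\}$ and $\{s_i,s_{i'}\}$.

\textbf{Step 3: the pairings.} For each pair substitute
\[
\xi_{i'}=\zeta/\delta,\quad\xi_i=y-\zeta/\delta,\quad r_{i'}=r_i+hv,\quad s_{i'}=s_i+hv' .
\]
The Jacobian cancels the normalization. The phase of the pair becomes
\[
y\cdot X_{r_i,s_i}+\zeta\cdot\delta^{-1}\big(X_{s_i,s_i+hv'}-X_{r_i,r_i+hv}\big).
\]
Use the first time, the slow gaps and the fast gaps divided by $h$ as time coordinates. The slow frequencies depend only on the variables $y$ and determine them. So \eqref{dom} is dominated by an integrable function that does not depend on $\delta$.

The Gaussian vectors $\delta^{-1}B_{t,t+hv}$ at distinct locations $t$ are asymptotically uncorrelated with each other and with every $B_s$. They therefore converge stably to independent Gaussian vectors. By \eqref{euler}, the limit of the expectation is obtained by replacing the factor of each pair with
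\[
\exp\Big(\ii y\cdot X_{r_i,s_i}-\tfrac12|v|^{2H}\zeta^\top a(X_{r_i})\zeta-\tfrac12|v'|^{2H}\zeta^\top a(X_{s_i})\zeta\Big).
\]
The weight of the pair tends to $\chi(r_i,s_i)^2|\phi(\zeta)|^2$. Integration in $v,v',\zeta$ produces $(2\pi)^{-d}c(X_{r_i},X_{s_i})$. Insert the factor $e^{-\eta|y|^2/2}$, integrate in $y$, and let $\eta\to0$ by dominated convergence. There are $(n-1)!!$ pairings, so \eqref{mom} follows.

\textbf{Step 4: proof of (a).} Let $n=2$, $G=1$, and let $\chi$ be the indicator of one rectangle $D$. The substitution of Step 3 can be made directly. The bound \eqref{dom} becomes $C\br v^{-2}\br{v'}^{-2}\br y^{-M}$, because the middle gap is bounded below. So \eqref{mom} holds in this case without any condition on $Hd$. Hence
\[
\lim_{\delta\to0}\E F_\delta^2\ge\inf c\cdot\int_Dp_{r,s}(0)\,drds,
\]
where $p_{r,s}$ is the density of $X_{r,s}$. By Lemma \ref{lnd} and dominated convergence, $p_{r,s}(0)$ is continuous on $\{0\le r<s\}$, and $s^{Hd}p_{0,s}(0)\to(2\pi)^{-d/2}\det a(x_0)^{-1/2}$ as $s\to0$. So the integral is positive for some rectangle. Since $\inf c$ stays bounded below as the cutoff is removed, (a) follows.

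\textbf{Step 5: proof of (b).} Write $\chi=\sum\chi_{IJ}1_{I\times J}$ with disjoint rectangles. The local times belong to $L^2(\R^d)$, and $c$ is bounded and uniformly continuous. Hence, almost surely,
\[
Q_\eta\to Q=\sum\chi_{IJ}^2\int c(x,x)L(I,x)L(J,x)\,dx .
\]
By Theorem \ref{T1}(i) with $k=0$, $Q_\eta$ is bounded in every $L^p$. So \eqref{mom} holds with $Q$ in place of $Q_\eta$. It follows that every limit point $(X,F)$ of $(X,F_\delta)$ has the conditional moments of $N(0,Q)$ given $X$. These moments determine the conditional law. Since $F_\delta$ is a function of $X$, it converges stably.

Finally, take a partition of $[0,T]$ of mesh $\Delta$ that contains the times $t$ under consideration. Replace $D_t$ by the union of the products of non-adjacent cells that it contains. The omitted set lies in $\{s-r\le2\Delta\}$. Our hypotheses allow $\nu>Hd/2$, so by \eqref{red} it contributes at most $C\Delta^{\nu-Hd/2}$ in $L^2$. By \eqref{loc}, the conditional covariances converge as $\Delta\to0$ to $\frac12\int c(x,x)L_{t\wedge t'}(x)^2dx$. This proves (b).
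\end{proof}

\subsection{Proof of Theorem \ref{T1}(ii)}

Take $\psi=f_1^{(k)}-f_2^{(k)}$, so that $\kappa=|k|+2$ is allowed. With $\delta=\sqrt\varepsilon$,
\begin{equation}\label{cauchy}
\gamma^{(k)}_\varepsilon(D)-\gamma^{(k)}_{2\varepsilon}(D)=(-1)^{|k|}\delta^{-|k|}\Gamma(\psi_\delta,D).
\end{equation}

Suppose first that $H(d+2|k|)\ge2$. Then $\delta^{-|k|}\ge\delta^{d/2-1/H}$ for $\delta\le1$. By Proposition \ref{off}(a), \eqref{cauchy} does not tend to $0$ in $L^2$ for some rectangle. Up to a null set, the indicator of a rectangle is a signed sum of the indicators of four triangles. So convergence fails on one of them.

Otherwise $H(d+2|k|)<2$ and $H(d+|k|)\ge\frac32$. These inequalities give $Hd>1$, and they give $H<\frac12$ if $|k|\ge1$. Thus Proposition \ref{diag} applies. Since $\delta^{-|k|}\ge\delta^{d-3/(2H)}$, \eqref{cauchy} with $D=D_T$ does not tend to $0$, even in probability. \qed

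\subsection{Proof of Theorem \ref{T4}}

Put $n=|k|+d+1$ and $g_{\varepsilon,u}(x)=-\E\nabla f_\varepsilon^{(k)}(\sigma(x)B_u)$. Then $\|g_{\varepsilon,u}\|_{C_b^1}\le C(\varepsilon+u^{2H})^{-n/2}$ and
\[
\gamma_\varepsilon^{(k)}(D_t)=\int_0^t\int_0^{t-u}g_{\varepsilon,u}(X_r)\cdot X_{r,r+u}\,drdu-\tilde\Gamma(f_\varepsilon^{(k)},D_t).
\]
Fix $\alpha\in(\frac12,H)$. By \eqref{flow} and Kolmogorov's criterion, the $\alpha$-H\"older norm of $X$ is $O(1)$. Young's estimate gives $g(X_r)\cdot X_{r,r+u}=\int_r^{r+u}g(X)\cdot dX+O(u^{2\alpha}\|g\|_{C_b^1})$. Integrating in $r$ and $u$, the first term above equals
\begin{equation}\label{young}
\int_0^t\Omega^\varepsilon(X_r)\cdot dX_r+O\Big(\int_0^tu^{2\alpha}(\varepsilon+u^{2H})^{-n/2}du\Big),\qquad\Omega^\varepsilon=\int_0^tu\,g_{\varepsilon,u}\,du .
\end{equation}

(i) Here $Hn>2$. By scaling, $\varepsilon^{n/2-1/H}\Omega^\varepsilon\to\Omega_k$ in $C_b^1$, and the error in \eqref{young} is $o(\varepsilon^{1/H-n/2})$. The hypothesis on $H$ says precisely that $\beta_+>\frac2H-d-1$. Choose $\beta<\min\{\beta_+,|k|\}$ above this value. By \eqref{sum} for $\tilde\Gamma$,
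\[
\|\tilde\Gamma(f_\varepsilon^{(k)},D_t)\|_2\le C\varepsilon^{-(|k|-\beta)/2}=o(\varepsilon^{1/H-n/2}).
\]

(ii) Now $g_{\varepsilon,u}=(2\pi)^{-1/2}(\varepsilon+u^{4/3}a)^{-3/2}$. Hence, in $C_b^1$,
\[
\Omega^\varepsilon=\tfrac34(2\pi)^{-1/2}a^{-3/2}\log(1/\varepsilon)+O(1),
\]
and the error in \eqref{young} is $O(1)$. For $\tilde\Gamma$, repeat the proof of Proposition \ref{main} without localizing the frequency, with $|\phi(\xi)|\le|\xi|e^{-\varepsilon\xi^2/2}$. By \eqref{b1} we may take $b_0=C\ell^{2/3}\sqrt{\log(1/\varepsilon)}$. By Lemma \ref{memory} we may take $b_i=C\ell^{2/3}i^{-\theta}$ with $\theta>\frac12$. So the scale $\ell$ contributes at most $C\ell^{1/6}\sqrt{\log(1/\varepsilon)}$. Summing over $\ell$ gives $\|\tilde\Gamma(f'_\varepsilon,D_t)\|_2\le C\sqrt{\log(1/\varepsilon)}$, which is negligible. \qed

\end{document}
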